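\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Cauchy estimates by a mean value formula]
{Semiclassical Cauchy Estimates by a Mean Value Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note concerns the equation
\begin{equation}\label{eq:sch}
(-h^2\Delta_g+V-E(h))u=0,\qquad E(h)\to E_0\ \text{ as }h\to0,
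\end{equation}
on an $n$-dimensional manifold $M$, where $M$, $g$ and $V$ are real analytic, and more generally any elliptic equation $P(x,hD)u=0$ with analytic coefficients. The main theorem of Jin's paper \cite[Theorem 2.6]{J} is the semiclassical Cauchy estimate: locally, and with $C$ independent of $h$,
\begin{equation}\label{eq:intro}
|\partial^\alpha u(x)|\leqslant C^{|\alpha|}(h^{-1}+|\alpha|)^{|\alpha|}\|u\|_{L^\infty}.
\end{equation}
It is obtained there from the FBI transform and the microlocal exponential estimates of Martinez \cite{M}.

In Section \ref{sec:cauchy} we prove \eqref{eq:intro} the way one proves it for harmonic functions. Fourier inversion and $n+2$ integrations by parts give a mean value formula
\[
r\partial_ju(x)=\int K_j(x,y)\,u(x+ry)\,dy,\qquad 0<r\leqslant h,
\]
whose kernel is uniformly bounded and \emph{holomorphic in the center} $x$. No regularity in $y$ is needed, so one fixed cutoff localizes the formula. Applying it $|\alpha|$ times with $r\sim(h^{-1}+|\alpha|)^{-1}$ gives \eqref{eq:intro}. The whole proof is Lemma \ref{lem:mv} and Theorem \ref{thm:main}. It does not use the classical theorem on analyticity of solutions, which is the case $h=1$.

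There are two other known routes to \eqref{eq:intro}. One is to rescale the classical proof of analyticity \cite{M-N}, \cite[\S7.5]{H63}, as Donnelly and Fefferman do in \cite[Lemma 7.1]{D-F}. That proof combines an a priori elliptic estimate, an induction on the commutators $[P,\partial^\alpha]$ in nested domains, and Sobolev embedding; see \cite{K}, \cite{B} for versions with a single cutoff and \cite[Lemma 3.2]{Li} for a recent second order version. The other is Lin's device of adding a variable to remove the eigenvalue \cite{Lin}, \cite[\S4.1]{L-M}, which still requires the classical theorem. Our argument stays in the supremum norm and needs none of these steps. Its two ingredients are familiar separately. The iteration is the one in \cite[Theorem 2.10]{G-T}, and integral means were applied to the regularity of general elliptic equations by John \cite{Jo}. The integration by parts is H\"ormander's \cite[Theorem 8.3.1]{H}. In the analytic case \cite[Theorem 8.6.1]{H} he repeats it an unbounded number of times, with cutoffs depending on that number. Our observation is that holomorphy in the center makes a fixed number enough.

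The remaining sections treat the applications in \cite{J}, for compact $M$. Section \ref{sec:tun} deduces from \eqref{eq:intro} that $\int_M|\log|u||\leqslant Ch^{-1}$ when $\max|u|=1$. This uses the standard propagation of smallness for holomorphic functions (compare the use of $h\log|u|$ in \cite{Ze}). It takes the place of the Carleman estimates and the doubling property of \cite[\S3]{J}, which hold also for smooth data and which we neither use nor reprove.

In Section \ref{sec:nodal} we recover Jin's results that $u$ vanishes to order at most $Ch^{-1}$ and that its nodal set has measure comparable to $h^{-1}$. The plan is that of \cite{D-F}, where the case $V=0$ was settled. For the lower bound \cite{J} quotes \cite[Proposition 5.11]{D-F}; we need only a one-sided form of that result, and we include a short proof. For smooth metrics and $V=0$, see \cite{Lo} and the survey \cite{L-M}.

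\section{Mean Value Formula and Cauchy Estimates}
\label{sec:cauchy}

\subsection{A mean value formula for the gradient}

Write $D=-i\partial$, $\D_s=\{z\in\C^n:\max|z_j|<s\}$ and $Q_s=(-s,s)^n$. Let
\[
P=\sum_{|\beta|\leqslant m}a_\beta(x;h)(hD)^\beta,\qquad
p_0(x,\xi)=\sum_{|\beta|=m}a_\beta(x;h)\xi^\beta,
\]
be an operator with complex coefficients on a neighborhood $X$ of $0\in\R^n$. We assume that $P$ is analytic and classically elliptic, uniformly in $h$. That is, there are $0<\delta\leqslant1$ and $A$, independent of $h$, such that $Q_{4\delta}\subset X$, the $a_\beta$ extend holomorphically to $\D_{4\delta}$, and
\begin{equation}\label{eq:hyp}
|a_\beta(z;h)|\leqslant A,\qquad |p_0(z,\xi)|\geqslant A^{-1}|\xi|^m,\qquad z\in\D_{4\delta},\ \xi\in\R^n.
\end{equation}
The operators of \cite[Theorem 2.6]{J} satisfy this for small $\delta$, since $p_0$ is homogeneous in $\xi$.

\begin{lem}[Mean value formula]\label{lem:mv}
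Let $0<r\leqslant\min(h,\delta)$. There are continuous functions $K_1,\dots,K_n$ on $\D_{3\delta}\times Q_1$, holomorphic in the first variable and bounded by a constant $B=B(n,m,A)\geqslant1$, with the following property. If $u\in L^1_{\rm loc}(X)$ and $Pu=0$, then $u$ is smooth in $Q_{3\delta}$ and
\begin{equation}\label{eq:mv}
r\partial_ju(x)=\int_{Q_1}K_j(x,y)\,u(x+ry)\,dy,\qquad x\in Q_{3\delta}.
\end{equation}
\end{lem}

\begin{proof}
For $z\in\D_{3\delta}$ consider the operator on $Q_1$
\[
P_z=\sum_{|\beta|\leqslant m}(r/h)^{m-|\beta|}a_\beta(z+ry)D_y^\beta .
\]
For $|\xi|\geqslant1$ put $b_\beta=a_\beta(z+ry)/p_0(z+ry,\xi)$, and define a differential operator $T=T_{z,\xi}$ in $y$ by
\begin{equation}\label{eq:T}
\begin{split}
T\phi&=\phi-e^{iy\cdot\xi}\;{}^tP_z\Big(\frac{e^{-iy\cdot\xi}\phi}{p_0(z+ry,\xi)}\Big)\\
&=\phi-\sum_{|\beta|\leqslant m}(r/h)^{m-|\beta|}(\xi-D_y)^\beta(b_\beta\phi).
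\end{split}
\end{equation}
Expand $(\xi-D_y)^\beta$. The terms with $m$ factors of $\xi$ cancel $\phi$, because $\sum_{|\beta|=m}\xi^\beta b_\beta=1$. Each $b_\beta$ is holomorphic in $(z,y)\in\D_{3\delta}\times\D_1$ and bounded by $A^2|\xi|^{-m}$, and $r/h\leqslant1$. So the coefficients of $T$, and each of their $y$-derivatives, are $O(|\xi|^{-1})$ on compact subsets of $Q_1$. For $|\xi|<1$ let $T$ be the identity. Fix $\chi\in C_0^\infty(Q_1)$ equal to $1$ near $0$. Then $T^N\chi$ is holomorphic in $z$, supported in $\supp\chi$, and
\begin{equation}\label{eq:decay}
|T^N\chi|\leqslant C(N,n,m,A)\,(1+|\xi|)^{-N}.
\end{equation}

Now let $z=x$ be real and $v(y)=u(x+ry)$. Then $P_xv=0$. By the first line of \eqref{eq:T}, replacing a test function $\phi$ by $T\phi$ does not change $\int e^{-iy\cdot\xi}\phi\,v\,dy$. Hence, for every $N$,
\[
\widehat{\chi v}(\xi)=\int e^{-iy\cdot\xi}\,(T^N\chi)\,v\,dy .
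\]
By \eqref{eq:decay}, $\chi v$ is smooth, so $u$ is smooth near $x$. Fourier inversion gives $r\partial_ju(x)=(2\pi)^{-n}\int i\xi_j\widehat{\chi v}(\xi)\,d\xi$. This is \eqref{eq:mv} with
\[
K_j(z,y)=(2\pi)^{-n}\int_{\R^n}i\xi_j\,e^{-iy\cdot\xi}\,(T_{z,\xi}^{n+2}\chi)(y)\,d\xi .
\]
The integrand is $O((1+|\xi|)^{-n-1})$, so $K_j$ has the stated properties.
\end{proof}

\subsection{Cauchy estimates by iteration}

\begin{thm}\label{thm:main}
Assume \eqref{eq:hyp}. There is $C=C(n,m,A,\delta)$ such that every solution $u\in L^1_{\rm loc}(X)$ of $Pu=0$ satisfies, for all $\alpha$ and all $x\in Q_\delta$,
\begin{equation}\label{eq:cauchy}
|(hD)^\alpha u(x)|\leqslant C^{|\alpha|}(1+h|\alpha|)^{|\alpha|}\|u\|_{L^\infty(X)}.
\end{equation}
\end{thm}

\begin{proof}
Let $k=|\alpha|$ and $r=\frac{\delta}{2}(h^{-1}+k)^{-1}$. We may assume $k\geqslant1$. Then $r\leqslant h$ and $kr\leqslant\delta/2$. For $0\leqslant l\leqslant k$ set
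\[
M_l=\sup\{|(r\partial)^\beta u(x)|:\ |\beta|\leqslant l,\ x\in Q_{2\delta-lr}\}.
\]
Cauchy's inequalities give $|\partial_x^\gamma K_j|\leqslant B\gamma!\,\delta^{-|\gamma|}$ for $x\in Q_{2\delta}$. Let $|\beta|\leqslant l<k$ and $x\in Q_{2\delta-(l+1)r}$, and apply $(r\partial)^\beta$ to \eqref{eq:mv}. The points $x+ry$ lie in $Q_{2\delta-lr}$, and $\binom\beta\gamma\gamma!\leqslant k^{|\gamma|}$. So by Leibniz' rule
\[
|(r\partial)^\beta\,r\partial_ju(x)|
\leqslant2^nB\sum_{\gamma\leqslant\beta}\binom\beta\gamma\gamma!\Big(\frac r\delta\Big)^{|\gamma|}M_l
\leqslant2^nB\sum_{\gamma\in\mathbb N^n}2^{-|\gamma|}M_l=4^nBM_l .
\]
Thus $M_{l+1}\leqslant4^nBM_l$, and $M_k\leqslant(4^nB)^k\|u\|_{L^\infty(X)}$. Since $h/r=2(1+hk)/\delta$, this proves \eqref{eq:cauchy} with $C=2\cdot4^nB/\delta$.
\end{proof}

\begin{rem}
The hypothesis $\|u\|_{L^2}=O(h^{-N})$ of \cite{J} was not needed. In \cite[(1.2)]{J} the estimate for \eqref{eq:sch} is displayed with $h^{-(n-1)/2}$ in place of $\|u\|_{L^\infty}$. To pass to that form one inserts in \eqref{eq:cauchy} the known bound
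\[
\|u\|_{L^\infty(\Omega)}\leqslant C_\Omega h^{-(n-1)/2}\|u\|_{L^2(M)},\qquad\Omega\Subset M,
\]
valid for solutions of \eqref{eq:sch} with smooth $g$ and smooth real $V$; see \cite[Corollary 1]{KTZ} for $n\geqslant3$ and \cite{S-Z} for $n=2$. This bound is external to \cite{J} as well, and we do not use it below.
\end{rem}

\begin{rem}
The same proof covers the pseudodifferential operators on $\R^n$ mentioned in \cite[Remark 2.8]{J}. Suppose that $p(z,\xi;h)$ is holomorphic in $|\Im z|<2a$ and that there, uniformly in $h\leqslant1$, $|\partial_\xi^\beta p|\leqslant C_\beta\langle\xi\rangle^{m-|\beta|}$ and $|p|\geqslant c|\xi|^m$ for $|\xi|\geqslant C$. Let $u\in L^\infty(\R^n)$ and $p(x,hD)u=0$. Put $p_z=p(\cdot+z,\cdot)$ and $q_z=\theta(\xi)/p_z$, where $\theta$ is smooth, zero for $|\xi|\leqslant C$ and one for large $|\xi|$. We use the composition theorem: the symbol product $\#:S^m\times S^{m'}\to S^{m+m'}$ is continuous and agrees with the pointwise product modulo $S^{m+m'-1}$, uniformly in $h$ \cite[\S9.3]{Z}. It shows that
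\[
s_z=(i\xi_j)\,\#\,(1-q_z\#p_z)^{\#(n+2)},\qquad|\Im z|<a,
\]
is a bounded holomorphic family in $S^{-n-1}$. For real $x$, the operator with symbol $p_x$ annihilates $u(x+\cdot)$, and so
\[
h\partial_ju(x)=\int K_j(x,y)u(x+hy)\,dy,\quad
K_j(z,y)=\int e^{-iy\cdot\xi}s_z(0,\xi)\frac{d\xi}{(2\pi)^n}.
\]
Here $K_j=O(\langle y\rangle^{-n-1})$. Multiplying by $r/h\leqslant1$ and repeating the last proof with suprema over $\R^n$, we get \eqref{eq:cauchy} on $\R^n$.
\end{rem}

\subsection{Analytic continuation}

\begin{cor}\label{cor:ext}
There is $\epsilon>0$, independent of $h$, such that every bounded solution of $Pu=0$ in $X$ extends holomorphically to $\D_\epsilon$, with $|u|\leqslant2e^{1/h}\|u\|_{L^\infty(X)}$ there.
\end{cor}

\begin{proof}
Take $\epsilon=\min(\delta,(2enC)^{-1})$. By \eqref{eq:cauchy} and $t^k/k!\leqslant e^t$,
\[
\sum_{|\alpha|=k}\frac{\epsilon^k}{\alpha!}\sup_{Q_\delta}|\partial^\alpha u|
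\leqslant(\epsilon nC)^k\frac{(h^{-1}+k)^k}{k!}\|u\|_{L^\infty}
\leqslant2^{-k}e^{1/h}\|u\|_{L^\infty}.
\]
This bounds both the terms and the remainders of the Taylor series at $0$.
\end{proof}

\section{Tunneling Estimate}
\label{sec:tun}

For the rest of the note $M$ is compact, connected and without boundary, $n\geqslant2$, $0<h\leqslant h_0\leqslant1$, and $u$ is a real solution of \eqref{eq:sch} with $\max_M|u|=1$. Constants are independent of $h$ and $u$. Put
\[
f=\tfrac12e^{-1/h}u,\qquad\varphi=-\log|f|\geqslant\big|\log|u|\big|.
\]
By Corollary \ref{cor:ext} and a fixed dilation, every point of $M$ is the center of an analytic chart, independent of $h$ and $u$, in which \eqref{eq:hyp} holds with $\delta=1$ and $f$ extends holomorphically to $\D_9$ with $|f|\leqslant1$. We use only such charts. Finitely many of their cubes $Q_1$ cover $M$.

\begin{thm}\label{thm:tun}
We have $\int_M\varphi\leqslant Ch^{-1}$.
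\end{thm}

In particular, by Jensen's inequality, the mean of $u^2$ over any set of volume $\sigma>0$ is at least $e^{-2C/(\sigma h)}$.

\subsection{Factorization in one variable}

Call $F$ \emph{admissible} if it is holomorphic in the disc $|z|<8$ of $\C$, with $|F|\leqslant1$ and $F\not\equiv0$. For such $F$ set
\[
N(F)=\min_{[-2,2]}(-\log|F|).
\]
The next lemma is classical.

\begin{lem}\label{lem:fac}
If $F$ is admissible, there are $a_1,\dots,a_J$ with $|a_j|\leqslant4$ such that on $[-2,2]$
\begin{equation}\label{eq:fac}
\log|F(t)|=\sum_{j=1}^J\log|t-a_j|+w(t),\qquad J+|w|+|w'|\leqslant CN(F),
\end{equation}
with $C$ absolute. In particular $F$ has at most $CN(F)$ zeros in $[-2,2]$, and $\int_{-2}^2(-\log|F|)\leqslant CN(F)$.
\end{lem}

\begin{proof}
Let $a_j$ be the zeros of $F$ in $|z|\leqslant4$, with multiplicity, and let $B_j(z)=8(z-a_j)/(64-\bar a_jz)$. The function $H=-\log|F/\prod B_j|$ is harmonic in $|z|<4$, and $H\geqslant0$ by the maximum principle. On $[-2,2]$ we have $|B_j|\leqslant6/7$. So $H+J\log(7/6)\leqslant N(F)$ at a point where the minimum defining $N(F)$ is attained. By Harnack's inequality $H+|\nabla H|\leqslant CN(F)$ on $[-2,2]$. Take $w=-H+\sum\log(8/|64-\bar a_jt|)$.
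\end{proof}

\subsection{Proof of Theorem \ref{thm:tun}}

In a chart, Lemma \ref{lem:fac} bounds the integral of $\varphi$ over $[-2,2]$ in any one variable by $C$ times its value at any point of that interval. Doing this in each variable in turn gives
\[
\int_{Q_2}\varphi\leqslant C\inf_{Q_2}\varphi .
\]
So $\int_{Q_2}\varphi\leqslant Ch^{-1}$ for a cube containing a maximum point of $|u|$, where $\varphi=h^{-1}+\log2$. If this bound holds for one cube of the finite cover, then $\inf\varphi\leqslant C'h^{-1}$ on each cube that meets it, so such a bound holds for those cubes too. Since $M$ is connected, all cubes are reached. \qed

\section{Vanishing Order and Nodal Sets}
\label{sec:nodal}

Let $Z=\{x\in M:u(x)=0\}$. In a chart we use Euclidean measures, which are comparable to the Riemannian ones.

\subsection{Vanishing order}

\begin{thm}\label{thm:order}
At every point of $M$, $u$ vanishes to order at most $Ch^{-1}$.
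\end{thm}

\begin{proof}
Let $u$ vanish to order $k$ at $x\in Q_1$. For $y\in Q_1$, Schwarz's lemma applied to $f(x+\zeta(y-x))$ in $|\zeta|<4$ gives $|f(y)|\leqslant4^{-k}$. Thus $\varphi\geqslant k$ on $Q_1$, and Theorem \ref{thm:tun} applies.
\end{proof}

\subsection{Upper bound for the nodal set}

\begin{thm}\label{thm:upper}
We have $\Hn(Z)\leqslant Ch^{-1}$.
\end{thm}

\begin{proof}
Every zero has finite order, so $Z\cap Q_1$ is covered by the countably many smooth hypersurfaces $\{\partial^\alpha u=0,\ \nabla\partial^\alpha u\neq0\}$. A unit normal $\nu$ satisfies $\sum|\nu_j|\geqslant1$. Hence, if $\pi_j$ omits the $j$-th coordinate, the area formula gives
\[
\Hn(Z\cap Q_1)\leqslant\sum_{j=1}^n\int\#\big(Z\cap Q_1\cap\pi_j^{-1}(x')\big)\,dx'.
\]
By Lemma \ref{lem:fac} the integrand is at most $C\int_{-1}^1\varphi\,dx_j$. Now use Theorem \ref{thm:tun} and sum over the cover.
\end{proof}

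\subsection{Lower bound in the classically allowed region}

\begin{thm}\label{thm:lower}
For each nonempty open set $\Omega\subset\{V<E_0\}$ there is $c>0$ such that $\Hn(Z\cap\Omega)\geqslant ch^{-1}$ for all small $h$.
\end{thm}

We first show that, around most points, $u$ has bounded growth on the scale $h$.

\begin{lem}\label{lem:growth}
If $F$ is admissible and $0<r\leqslant1$, then
\[
\int_{-1}^1\Big(\log\max_{|s|\leqslant r}\frac{|F(t+s)|}{|F(t)|}\Big)^{1/2}dt\leqslant C\,(rN(F))^{1/2},
\]
where $s$ is real and $C$ is absolute.
\end{lem}

\begin{proof}
In \eqref{eq:fac} we may assume $\Im a_j\leqslant0$, as $|t-a|=|t-\bar a|$. Put $b_j=a_j-ir$ and $\Phi(z)=\sum_ji/(z-b_j)$. We have $|t+s-a_j|\leqslant|t+s-b_j|$. Using $\log|1+\zeta|\leqslant\Re\zeta+|\zeta|^2/2$ with $\zeta=s/(t-b_j)$, we get
\[
\log\frac{|F(t+s)|}{|F(t)|}\leqslant CrN(F)+r|\Phi(t)|
+\sum_{j=1}^J\Big(\log\frac{|t-b_j|}{|t-a_j|}+\frac{r^2}{2|t-b_j|^2}\Big).
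\]
The two terms in the parentheses are nonnegative. The first is the integral of $y/((t-\Re a_j)^2+y^2)$ over $|\Im a_j|<y<|\Im a_j|+r$, so its integral over $t\in\R$ is $\pi r$. The second has integral at most $\pi r/2$. By the Cauchy--Schwarz inequality, the square root of the sum has integral at most $C(rJ)^{1/2}$ over $[-1,1]$.

For $\Phi$ we use the usual proof of Kolmogorov's inequality for conjugate functions. If $J\geqslant1$, then $\Phi$ is bounded and holomorphic, with $\Re\Phi>0$, on the closed upper half-plane. So $|\Phi|^{1/2}\leqslant\sqrt2\,\Re\sqrt\Phi$, and Poisson's formula gives
\[
\int_\R\frac{|\Phi(t)|^{1/2}}{\pi(1+t^2)}\,dt\leqslant\sqrt2\,\Re\sqrt{\Phi(i)}\leqslant\sqrt{2J}.
\]
The lemma follows, since the square root is subadditive and $J\leqslant CN(F)$.
\end{proof}

As in \cite[\S5]{D-F}, we pass to several variables by averaging in one at a time.

\begin{lem}\label{lem:good}
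For each $L\geqslant1$ there is $\Lambda$ such that, if $Lh\leqslant1$, the set
\[
S=\Big\{x\in Q_1:\ u(x)\neq0,\ \int_{Q_L}u(x+hy)^2dy\leqslant\Lambda u(x)^2\Big\}
\]
has at least half the measure of $Q_1$.
\end{lem}

\begin{proof}
Let $r=Lh$, $G_0=f^2$ and $G_j(z)=\frac1{2r}\int_{-r}^rG_{j-1}(z+se_j)\,ds$ for $1\leqslant j\leqslant n$. These functions are holomorphic and bounded by $1$ on $\D_8$, and nonnegative at real points. By Jensen's inequality and Theorem \ref{thm:tun},
\[
\int_{Q_1}(-\log G_j)\leqslant2\int_{Q_2}\varphi\leqslant Ch^{-1}.
\]
On almost every line through $Q_1$ parallel to $e_j$, the function $G_{j-1}$ is therefore admissible, with $N\leqslant\int_{-1}^1(-\log G_{j-1})\,dx_j$. Lemma \ref{lem:growth} on these lines and the Cauchy--Schwarz inequality in the other variables give
\[
\int_{Q_1}\big(\log^+(G_j/G_{j-1})\big)^{1/2}\leqslant C(r/h)^{1/2}=CL^{1/2}.
\]
Summing over $j$ gives the same bound for $G_n/G_0$. Now apply Chebyshev's inequality.
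\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Choose a chart with $Q_2\subset\Omega$ and $E(h)-V\geqslant\mu>0$ on $Q_2$ for small $h$. For $x\in Q_1$, the function $y\mapsto u(x+hy)$ is annihilated by $\Delta_{\tilde g}+q$, where $\tilde g_{ij}(y)=g_{ij}(x+hy)$ and $q(y)=E(h)-V(x+hy)$.

On the ball $|y|\leqslant R$ let $\rho=1-|y|^2/R^2$. If $Rh\leqslant1$, then $|\nabla\rho|^2_{\tilde g}\geqslant cR^{-2}(1-\rho)$ and $|\Delta_{\tilde g}\rho|\leqslant CR^{-2}$. So, with positive constants independent of $R$, $x$ and $h$,
\begin{align*}
W:=(\Delta_{\tilde g}+q)\rho^3&=6\rho|\nabla\rho|^2_{\tilde g}+3\rho^2\Delta_{\tilde g}\rho+q\rho^3\\
&\geqslant R^{-2}\rho\,(c_1-C_1\rho)+\mu\rho^3
\geqslant\Big(\mu-\frac{C_1^2}{4c_1R^2}\Big)\rho^3 .
\end{align*}
Fix $R$ so large that $W\geqslant\mu\rho^3/2$. Let $L=R+2$ and $Lh\leqslant1$, and take $S$ from Lemma \ref{lem:good}.

For $x\in S$ put $v(y)=u(x+hy)/u(x)$. Then $v(0)=1$ and $\int_{Q_L}v^2\leqslant\Lambda$. The mean value formula \eqref{eq:mv} with $r=h$ gives $|\nabla v|\leqslant C$ on $Q_{R+1}$. In particular $v\geqslant1/2$ on a ball of fixed radius about $0$. Since $\rho^3$ and its gradient vanish for $|y|=R$, Green's formula gives
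\[
\int_{|y|<R}vW\,d\mathrm{vol}_{\tilde g}=0 .
\]
As $\mu\rho^3/2\leqslant W\leqslant C$, there is a point $y_1$ with $|y_1|<R$ and $v(y_1)\leqslant-c$. By the gradient bound, $v(\eta)>0>v(y_1+\eta)$ for all $\eta\perp y_1$ with $|\eta|<c'$, and $v$ has a zero on the segment between these two points. So the orthogonal projection of $\{v=0\}\cap Q_L$ to $y_1^\perp$ contains a ball of radius $c'$. Projections do not increase $\Hn$, whence
\[
\Hn\big(Z\cap(x+Q_{Lh})\big)\geqslant ch^{n-1},\qquad x\in S.
\]
Integrating over $x\in S$ and using Fubini's theorem, we conclude that
\[
(2Lh)^n\,\Hn(Z\cap Q_2)\geqslant c\,|S|\,h^{n-1}.\qedhere
\]
\end{proof}

\end{document}
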